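\documentclass[prd,onecolumn,notitlepage,eqsecnum,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsmath,bm}
\allowdisplaybreaks
\newcommand{\bkt}[2]{\langle #1 | #2 \rangle}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\bx}{\bm{x}}
\newcommand{\be}{\bm{e}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bN}{\bm{N}}
\newcommand{\bchi}{\bm{\chi}}
\newcommand{\del}{\bm{\nabla}}
\newcommand{\CC}{{\sf C}}
\newcommand{\PP}{{\cal P}}
\newcommand{\AAA}{{\cal A}}
\newcommand{\DD}{{\cal D}}
\newcommand{\RR}{{\cal R}}
\begin{document}
\title{Tidal driving of inertial modes: Higher multipoles and nonuniform stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Poisson and Buisson proved that a quadrupolar, gravitomagnetic tidal field drives exactly four inertial modes of a Maclaurin spheroid. We extend this result to every multipole order, and we identify all slowly rotating barotropic stars that obey a rule of this kind. For a Maclaurin spheroid with any rotation rate, we prove that a gravitomagnetic multipole of order $L$ couples to precisely the modes of degree $L+1, L-1, \ldots$, and we obtain the overlap integrals in closed form. For a slowly rotating star, we prove that the field drives a finite number of frequencies if and only if the density is proportional to $(1-r^2/R^2)^\beta$. This family includes the Tolman VII profile, and we give its response as an explicit, terminating continued fraction. Every other star, including every polytrope of index between 0 and 5, responds at infinitely many frequencies. Finally, we construct a four-mode approximation to the quadrupolar response of an arbitrary star, and bound its error in terms of three integrals of the density.
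\end{abstract}
\maketitle

\section{Introduction and summary}
\label{sec:intro}

\subsection{Selection rules for the tidal driving of inertial modes}

The inertial modes of a rotating neutron star \cite{LF} have frequencies proportional to its angular velocity $\Omega$, and they can pass through resonance during a binary inspiral. Flanagan and Racine \cite{FR} found that the strongest driving comes from the post-Newtonian, gravitomagnetic part of the companion's tidal field. The resonances shift the phase of the gravitational waves by amounts that may be measurable with third-generation detectors \cite{P1,MYC}. They also shape the star's gravitomagnetic Love tensor \cite{P2} and its relativistic effective action \cite{GSH}.

A star has infinitely many inertial modes, and a waveform model can retain only a few. Poisson \cite{P1} found numerically that four modes give an excellent account of the quadrupolar response of a slowly rotating star. They are an $r$-mode with azimuthal number $m=2$, two modes with $m=1$, and a complex-conjugate pair with $m=0$, which is counted once. Poisson and Buisson \cite{PB} then examined the Maclaurin spheroid, whose modes are known at any rotation rate \cite{Bryan,LI}. They proved that only these four modes have a nonzero overlap integral with the gravitomagnetic force, and they tabulated the integrals. They also proved that only one inertial mode couples to the Newtonian force.

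These theorems require a quadrupolar field and a constant density. In this paper we remove each restriction in turn, which gives us two themes. In the first we keep the Maclaurin spheroid and allow any multipole order. In the second we allow any density profile, in the limit of slow rotation.

Several earlier results bear on these questions. Ogilvie \cite{Ogilvie} noted that each Newtonian multipole resonates with finitely many inertial modes of a homogeneous sphere. Braviner and Ogilvie \cite{BO} reduced the Newtonian overlap integrals of a Maclaurin spheroid to an expansion of the potential in spheroidal harmonics; the Newtonian rule given below is implicit in their work. Wu \cite{Wu} discovered that the mode equation of a slowly rotating star separates when the density is a power of $1-r^2/R^2$. We use, in addition, the invariance of spaces of polynomial flows, an idea developed for homogeneous ellipsoids by Lebovitz \cite{Lebovitz} and by Backus and Rieutord \cite{BR}. To our knowledge, the general gravitomagnetic overlap integral, the classification of density profiles, and the error bounds presented here are new.

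\subsection{First theme: Beyond the quadrupole}

The modes of a Maclaurin spheroid carry a degree $\ell \geq 2$ and an azimuthal number $m$, which we may take to be nonnegative. In Sec.~\ref{sec:maclaurin} we prove the following statement, valid at any nonzero rotation rate and for any $L \geq 2$.

{\it A gravitomagnetic tidal multipole of order $L$ couples to an inertial mode with the same $m$ and a nonzero frequency if and only if $\ell \in \{L+1, L-1, L-3, \ldots\}$. For a Newtonian multipole the condition is $\ell \in \{L, L-2, \ldots\}$.}

The overlap integrals and mode norms are given in closed form by Eqs.~(\ref{el}), (\ref{mag}), and (\ref{norm}). For $L=2$ the rule leaves $\ell=3$ and $\ell=2$, respectively, and the theorems of Ref.~\cite{PB} are recovered.

\subsection{Second theme: Beyond constant density}

We next consider a slowly rotating barotropic star of radius $R$. Its density $\rho(r)$ is assumed to be bounded, positive, and nonincreasing for $0 \leq r < R$; it may have discontinuities. Our main result, proved in Secs.~\ref{sec:finite} and \ref{sec:infinite}, is a classification.

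{\it Fix any $L \geq 2$. The gravitomagnetic multipole of order $L$ drives a finite number of inertial frequencies if and only if}
\begin{equation}
\rho = \rho_c \bigl( 1 - r^2/R^2 \bigr)^\beta, \qquad \beta \geq 0.
\label{profile}
\end{equation}
{\it For these profiles it drives $L+1-m$ frequencies when $1 \leq m \leq L$, and $L$ frequencies when $m=0$. For all other profiles, the component with $m = L-1$ drives infinitely many.}

In particular, the four-mode rule is exact for the whole family of Eq.~(\ref{profile}). This includes the Tolman VII profile, $\beta=1$, a standard model for the density of a neutron star \cite{LP}. Outside the family, no finite set of modes gives the exact response. This is so even when the spin is aligned with the orbit, because the quadrupolar field then has $m=\pm 1$.

It remains to explain why four modes nevertheless work so well. The quantity that governs both the classification and the approximation is
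\begin{equation}
J(r) := \frac{2}{\rho(r)} \int_r^R \rho(r')\, r'\, dr',
\label{Jdef}
\end{equation}
which is linear in $r^2$ precisely for the profiles of Eq.~(\ref{profile}). In Sec.~\ref{sec:bounds} we show that {\it the quadrupolar response of any star is approximated by that of Eq.~(\ref{profile}) with an effective value of $\beta$, with an error bounded by the mean-square deviation of $J$ from a linear function of $r^2$}. For a polytrope of index 1 the dimensionless deviation is $9.1 \times 10^{-5}$, and our analytic frequencies agree with the numerical ones of Ref.~\cite{P1}.

As in Refs.~\cite{P1,PB}, we treat the star as an inviscid, barotropic, Newtonian fluid subjected to a post-Newtonian force. The second theme is confined to leading order in $\Omega$. When infinitely many frequencies are driven, we do not determine whether they belong to discrete modes or to a continuous spectrum; our statements cover both cases.

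\subsection{Organization of the paper}

Section~\ref{sec:background} collects the background material, and Sec.~\ref{sec:maclaurin} is devoted to the first theme. We solve the family of Eq.~(\ref{profile}) in Sec.~\ref{sec:finite}, exclude all other profiles in Sec.~\ref{sec:infinite}, and derive the error bounds in Sec.~\ref{sec:bounds}. Appendix~\ref{sec:symbols} lists the main symbols, and Appendices~\ref{sec:expansion} and \ref{sec:matrix} contain two supporting calculations.

\section{Background material}
\label{sec:background}

\subsection{Modes and tidal forces}

We work in the corotating frame. The unit vector $\be$ points along the rotation axis, which is the $z$-axis, and we introduce the Hermitian matrix and the inner product
\begin{equation}
\CC \bu := i\, \be \times \bu, \qquad
\bkt{\bu}{\bu'} := \int \rho\, \bar{\bu} \cdot \bu'\, d{\cal V}.
\end{equation}
A mode has a displacement $\bchi\, e^{-i\kappa\Omega t}$ and a hydrodynamic potential $\Omega^2 \psi\, e^{-i\kappa\Omega t}$, which is the perturbation of the enthalpy minus that of the gravitational potential. Euler's equation reads
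\begin{equation}
(\kappa^2 + 2\kappa \CC) \bchi = \del \psi.
\label{euler}
\end{equation}
The driving of the mode by a force per unit mass $\bm{f}$ is measured by $\bkt{\bchi}{\bm{f}}/\sqrt{|{\cal N}|}$, where ${\cal N} := \bkt{\bchi}{(1+\CC/\kappa)\bchi}$ is the mode norm \cite{Schenk,PB}.

Tidal fields are built from the solid harmonics $H_L := r^L {\sf P}_L^m(\cos\theta) e^{im\varphi}$, with $0 \leq m \leq L$; negative values of $m$ follow by complex conjugation. These satisfy
\begin{equation}
\partial_z H_L = (L+m) H_{L-1}, \qquad
(2L+1)\, z H_L = (L+1-m) H_{L+1} + r^2 \partial_z H_L.
\label{recur}
\end{equation}
A Newtonian multipole produces a force proportional to $\del H_L$. A gravitomagnetic multipole with corotating frequency $w\Omega$ has the vector potential
\begin{equation}
\bm{U} = {\cal U}\, \bX_L\, e^{-iw\Omega t}, \qquad \bX_L := i\, \bx \times \del H_L,
\end{equation}
where ${\cal U}$ is a constant. Its force is $(4/c^2)[\partial_t \bm{U} - \del(\bm{v}\cdot\bm{U})]$ with $\bm{v} = \Omega\, \be\times\bx$ \cite{PB,GSH}. Omitting the time dependence, we have
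\begin{equation}
\bm{f} = -\frac{4i\Omega\,{\cal U}}{c^2} \bigl( w \bX_L + \del F_L \bigr), \qquad
F_L := L z H_L - r^2 \partial_z H_L.
\label{force}
\end{equation}

\subsection{Inertial modes of Maclaurin spheroids}

We state what we need from Refs.~\cite{Bryan,LI}, in the notation of Ref.~\cite{PB}. The spheroid has an equatorial radius $R_e = a(1+\zeta_0^2)^{1/2}$, a polar radius $R_p = a\zeta_0$, and a mean radius defined by $R^3 = R_e^2 R_p$. We set $\varepsilon := R_p^2/R_e^2$. Two coordinate systems are defined by
\begin{subequations}
\begin{align}
x^2+y^2 &= a^2 (1+\zeta^2)(1-\mu^2), & z &= a \zeta \mu, \\
x^2+y^2 &= b^2 (1-\xi^2)(1-\nu^2), & z &= b\, \kappa^{-1} \sqrt{4-\kappa^2}\, \xi\nu,
\end{align}
\end{subequations}
where $0 < |\kappa| < 2$, and where $b$ and $\xi_0$ (which has the sign of $\kappa$) are fixed by
\begin{equation}
b^2 (1-\xi_0^2) = R_e^2, \qquad b^2 (4-\kappa^2)\, \xi_0^2 = \kappa^2 R_p^2.
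\label{bxi}
\end{equation}
The surface is $\zeta=\zeta_0$. An open band of it is also described by $\xi=\xi_0$, $\nu=\mu$.

For any such $\kappa$, the function\footnote{If ${\sf P}_\ell^m(\xi_0)=0$ we drop this denominator and take a limit in $\kappa$. The selection rules are unaffected, because the derivative of ${\sf P}_\ell^m$ does not vanish at the same point.}
\begin{equation}
\psi = \frac{{\sf P}_\ell^m(\xi)}{{\sf P}_\ell^m(\xi_0)}\, {\sf P}_\ell^m(\nu)\, e^{im\varphi}
\label{psi}
\end{equation}
is a polynomial of degree $\ell$ in the Cartesian coordinates, and the field $\bchi$ obtained from Eq.~(\ref{euler}) is divergence-free. On the surface, $\psi$ equals $Y := {\sf P}_\ell^m(\mu) e^{im\varphi}$. We define
\begin{equation}
Z(\kappa) := \frac{\xi_0}{\kappa^2} \frac{d \ln {\sf P}_\ell^m(\xi_0)}{d\xi_0}
+ \frac{2m\varepsilon}{\kappa(4-\kappa^2)}.
\label{Zdef}
\end{equation}
The eigenvalue equation of Ref.~\cite{LI} can then be written as
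\begin{equation}
(B+D)\, Z(\kappa) = \frac{\zeta_0}{1+\zeta_0^2} \frac{\Omega^2}{4\pi G\rho}\, BD,
\label{eigen}
\end{equation}
where
\begin{equation}
B := \frac{(-1)^{m+1} (\ell+m)!}{(\ell-m)!\, P_\ell^m(i\zeta_0)\, iQ_\ell^m(i\zeta_0)}, \qquad
D := \frac{1}{\zeta_0 (1-\zeta_0\, \mbox{arccot}\, \zeta_0)}
\end{equation}
are finite and nonzero. It follows that $Z \neq 0$ for every mode. Inertial modes exist for $\ell \geq 2$ and $m \leq \ell-1$.

\subsection{Slowly rotating stars}
\label{sec:slow}

At leading order in $\Omega$ the star is spherical, and the velocity perturbation associated with the inertial modes satisfies $\del\cdot(\rho\, \delta\bm{v}) = 0$ \cite{LF,P1}. Let $\AAA$ be the space of fields of finite norm that obey this equation as distributions, with $\rho$ set to zero outside the star. It is the orthogonal complement of the gradients of smooth functions. Let $\PP$ be the orthogonal projection onto $\AAA$; it commutes with rotations. The operator
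\begin{equation}
K := -2\, \PP \CC
\end{equation}
is self-adjoint on $\AAA$, and its spectrum lies in $[-2,2]$. By Eq.~(\ref{euler}), its eigenvalues are the mode frequencies $\kappa$.

The field $\bX_L$ is divergence-free and tangent to spheres, so it belongs to $\AAA$ for any density. Projecting the driven Euler equation removes all gradients and gives
\begin{equation}
\delta\bm{v} = \frac{4\,{\cal U}}{c^2}\, w\, (w-K)^{-1} \bX_L.
\end{equation}
The current multipole moment induced in the fluid is proportional to $\bkt{\bX_L}{\delta\bm{v}}$, and therefore to the response function
\begin{equation}
\RR(w) := w\, \frac{\bkt{\bX_L}{(w-K)^{-1}\bX_L}}{\bkt{\bX_L}{\bX_L}}
= \int \frac{w}{w-\kappa}\, dW(\kappa).
\label{response}
\end{equation}
Here $W$ is the spectral measure of $K$ in the state $\bX_L$, normalized to unit total weight. For a mode we have ${\cal N} = \frac12 \bkt{\bchi}{\bchi}$, so that its weight in $W$ is proportional to its squared, normalized overlap with $\bX_L$.

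We call the support of $W$ the set of {\it driven frequencies}. It is finite if and only if the vectors $K^k \bX_L$, with $k = 0,1,2,\ldots$, span a space of finite dimension.

In the second theme we use the variable $s := r^2$, and we write
\begin{equation}
I[g](s) := \frac{1}{\rho(s)} \int_s^{R^2} \rho(s')\, g(s')\, ds'.
\end{equation}
The function of Eq.~(\ref{Jdef}) is $J = I[1]$. It satisfies $d(\rho J)/ds = -\rho$ and $0 < J \leq R^2-s$.

\section{Overlap integrals of Maclaurin spheroids}
\label{sec:maclaurin}

\subsection{Reduction to surface values}

Let $\bN := (x/R_e^2,\, y/R_e^2,\, z/R_p^2)$. The directed element of surface is $R^3 \bN\, d\mu\, d\varphi$. Equation (\ref{euler}) gives
\begin{equation}
\bchi = \frac{\del_\perp \psi - (2/\kappa)\, \CC \del\psi}{\kappa^2-4} + \frac{\be\, \partial_z \psi}{\kappa^2},
\end{equation}
where $\perp$ indicates the part orthogonal to $\be$. On the band $\xi=\xi_0$, Eq.~(\ref{bxi}) implies
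\begin{equation}
\xi_0\, \partial_\xi = \kappa^2 R_p^2 \biggl( \frac{\bN\cdot\del_\perp}{\kappa^2-4} + \frac{N_z \partial_z}{\kappa^2} \biggr),
\end{equation}
and we also have $\bN\cdot\CC\del\psi = m\psi/R_e^2$. Therefore
\begin{equation}
R_p^2\, \bN\cdot\bchi = Z\, Y.
\label{normal}
\end{equation}
Both sides are restrictions of polynomials, so the equality holds on the entire surface.

For a function $F$, let $[F]$ be the coefficient of $Y$ in the expansion of its surface values in spherical harmonics of $(\mu,\varphi)$. The divergence theorem gives
\begin{equation}
\bkt{\bchi}{\del F} = Q Z\, [F], \qquad
Q := \frac{\rho R^3}{R_p^2}\, \frac{4\pi (\ell+m)!}{(2\ell+1)(\ell-m)!}.
\label{grad}
\end{equation}

The surface values of a solid harmonic follow from the expansion
\begin{equation}
H_n = a^n \sum_\ell c_{n\ell}\, p_\ell(\zeta)\, {\sf P}_\ell^m(\mu)\, e^{im\varphi}, \qquad
c_{n\ell} := \frac{(-1)^{(n-\ell)/2}\, (n+m)!\, (2\ell+1)!!}{(\ell+m)!\, (n-\ell)!!\, (n+\ell+1)!!},
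\label{expansion}
\end{equation}
derived in Appendix~\ref{sec:expansion}. The sum runs over $m \leq \ell \leq n$ with $n-\ell$ even, and we set $c_{n\ell}=0$ for other values of $\ell$. The radial function is
\begin{equation}
p_\ell(\zeta) := (1+\zeta^2)^{m/2} \prod_{j=1}^{\ell-m} (\zeta - i y_j),
\label{pdef}
\end{equation}
where the $y_j$ are the zeros of $d^m {\sf P}_\ell/dx^m$. These are real, simple, and symmetric about the origin, so that $p_\ell(\zeta_0) > 0$.

On the surface we have $R_p^2 \bN\cdot\del = \zeta_0 \partial_\zeta$. Hence
\begin{equation}
[H_n] = a^n c_{n\ell}\, p_\ell(\zeta_0), \qquad
[R_p^2 \bN\cdot\del H_n] = \Gamma\, [H_n], \qquad
\Gamma := \zeta_0 \frac{d \ln p_\ell(\zeta_0)}{d\zeta_0}.
\label{Gamma}
\end{equation}
The Newtonian overlap integral is then
\begin{equation}
\bkt{\bchi}{\del H_L} = Q Z\, a^L c_{L\ell}\, p_\ell(\zeta_0).
\label{el}
\end{equation}
Because $Z \neq 0$, it is nonzero if and only if $c_{L\ell} \neq 0$. This is the Newtonian rule.

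\subsection{Gravitomagnetic overlap integrals}

We set $n := L+1$. Both pieces of the force can be expressed in terms of the single harmonic $H_n$:
\begin{equation}
(n+m)\, \bX_L = n\, \CC\del H_n - m\, \del H_n, \qquad
(n+m)\, F_L = (n^2-m^2) H_n - n\, z \partial_z H_n.
\label{identities}
\end{equation}
The second identity follows from Eq.~(\ref{recur}). For the first, we note that $\del\times\bX_L = -in\del H_L$ and $\del\times\CC\del H_n = -i(n+m)\del H_L$. The field $(n+m)\bX_L - n\CC\del H_n$ thus has no curl and no divergence. It is homogeneous of degree $L$ and has azimuthal number $m$, so it is a multiple of $\del H_n$. The $z$-component shows that the multiple is $-m$.

To evaluate the overlap with $\CC\del H_n$ we take the inner product of Eq.~(\ref{euler}) with $\del H_n$. Since $H_n$ is harmonic, $\bkt{\del\psi}{\del H_n} = Q\Gamma [H_n]$, and we obtain
\begin{equation}
2\kappa\, \bkt{\bchi}{\CC\del H_n} = Q\, (\Gamma - \kappa^2 Z)\, [H_n].
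\end{equation}
To evaluate $[F_L]$ we write $R_p^2 \bN\cdot\del = \varepsilon\, \bx\cdot\del + (1-\varepsilon) z\partial_z$ and use $\bx\cdot\del H_n = nH_n$. This yields
\begin{equation}
[z\partial_z H_n] = \bigl\{ (1+\zeta_0^2)\Gamma - n\zeta_0^2 \bigr\} [H_n].
\end{equation}
Combining these results with Eq.~(\ref{grad}), we arrive at
\begin{equation}
\bkt{\bchi}{w\bX_L + \del F_L} = \frac{Q\, a^n c_{n\ell}\, p_\ell(\zeta_0)}{n+m}
\biggl\{ w \biggl[ \frac{n\Gamma}{2\kappa} - \Bigl( \frac{n\kappa}{2} + m \Bigr) Z \biggr]
+ Z \Bigl[ n(1+\zeta_0^2)(n-\Gamma) - m^2 \Bigr] \biggr\}.
\label{mag}
\end{equation}

The overlap vanishes when $c_{n\ell}=0$. Suppose instead that $c_{n\ell} \neq 0$, so that $n \geq \ell > m$. Equation (\ref{pdef}) gives
\begin{equation}
\ell - \Gamma = \frac{m}{1+\zeta_0^2} + \sum_j \frac{y_j^2}{\zeta_0^2+y_j^2},
\end{equation}
and therefore
\begin{equation}
n(1+\zeta_0^2)(n-\Gamma) - m^2 \geq m(n-m) + n \sum_j \frac{y_j^2}{\zeta_0^2+y_j^2} > 0.
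\end{equation}
The last inequality is strict because either $m \geq 1$, or else $m=0$ and ${\sf P}_\ell$ has a zero away from the origin. The overlap is then a linear function of $w$ with a nonzero constant term. This proves the gravitomagnetic rule.

\subsection{Mode norms}

Take two values $\kappa_1$ and $\kappa_2$, not necessarily eigenvalues, and the corresponding fields of Eq.~(\ref{psi}). Both potentials equal $Y$ on the surface. Equations (\ref{euler}) and (\ref{normal}) give
\begin{equation}
(\kappa_1-\kappa_2)\, \bkt{\bchi_1}{(\kappa_1+\kappa_2+2\CC)\bchi_2}
= \bkt{\del\psi_1}{\bchi_2} - \bkt{\bchi_1}{\del\psi_2}
= Q \bigl\{ Z(\kappa_2) - Z(\kappa_1) \bigr\}.
\end{equation}
Letting $\kappa_1 \to \kappa_2$, we find
\begin{equation}
{\cal N} = -\frac{Q}{2\kappa} \frac{dZ}{d\kappa}.
\label{norm}
\end{equation}
The derivative is taken at fixed $\zeta_0$, and it includes the dependence of $\xi_0$ on $\kappa$.

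As a check we consider the $r$-modes, $\ell=m+1$, for which $Z = \kappa^{-2} + m\varepsilon/[\kappa(2+\kappa)]$ and $\Gamma = 1+m\varepsilon$. For $m=1$ and $\kappa=-1$, Eqs.~(\ref{el}) and (\ref{norm}) give $-\frac12 \zeta_0^{-1/3}(1+\zeta_0^2)^{-5/6}$ in the normalization of Ref.~\cite{PB}, which is the Newtonian overlap found there. For $m=2$ we insert their values $\zeta_0=0.4$ and $\kappa=-1.10071$ in Eqs.~(\ref{mag}) and (\ref{norm}). Up to the arbitrary sign of the mode, the result is $0.5595\, w - 0.3171$, in agreement with their table.

\section{Stars with a finite number of driven frequencies}
\label{sec:finite}

We now take the density of Eq.~(\ref{profile}), and we set $R=1$ in this section.

\subsection{Polynomial flows}

We first show that $\PP$ maps polynomial fields of degree at most $d$ to fields of the same kind. Given such a field, subtract its orthogonal projection onto the gradients of polynomials of degree at most $d+1$. We must prove that the remainder $\bu$ lies in $\AAA$.

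When $\beta>0$, integration by parts gives
\begin{equation}
\bkt{\del\psi}{\bu} = -\rho_c \int (1-s)^{\beta-1}\, \bar\psi\,
\bigl\{ (1-s)\, \del\cdot\bu - 2\beta\, \bx\cdot\bu \bigr\}\, d{\cal V}.
\label{parts}
\end{equation}
The expression in braces is a polynomial of degree at most $d+1$. Choosing it for $\psi$ shows that it vanishes, so that $\bu \in \AAA$. When $\beta=0$, the choice $\psi = (1-s)\del\cdot\bu$ shows that $\del\cdot\bu=0$. The choice $\psi = \bx\cdot\bu$ then shows that $\bx\cdot\bu=0$ on the surface, and again $\bu \in \AAA$.

Let $\AAA_d$ consist of the polynomial fields in $\AAA$ of degree at most $d$. We have shown that $K$ preserves $\AAA_d$. Being self-adjoint, it also preserves ${\cal E}_d$, the orthogonal complement of $\AAA_{d-1}$ within $\AAA_d$. The Cartesian components of $\bX_L$ are solid harmonics of degree $L$, and these are orthogonal on each sphere to all polynomials of lower degree. Thus $\bX_L \in {\cal E}_L$. This space has finite dimension, and so the number of driven frequencies is finite.

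\subsection{Response function}

Let $\ell_0 := \max(m,1)$. In Appendix~\ref{sec:matrix} we show that the part of ${\cal E}_L$ with azimuthal number $m$ has an orthogonal basis with one member for each harmonic degree $\ell = L, L-1, \ldots, \ell_0$. The first member is $\bX_L$, and $K$ is tridiagonal in this basis. With
\begin{equation}
h_\ell := 2(L+1)\beta + (L-\ell+1)(L+\ell+2),
\end{equation}
the diagonal elements are
\begin{equation}
\alpha_\ell = -\frac{2m}{\ell(\ell+1)} +
\begin{cases} 0 & L-\ell \mbox{ even}, \\ 4m\beta/h_\ell & L-\ell \mbox{ odd}, \end{cases}
\label{diag}
\end{equation}
and the product of the two elements that connect $\ell$ and $\ell-1$ is
\begin{equation}
b_\ell = \frac{4(\ell^2-1)(\ell^2-m^2)}{\ell^2(4\ell^2-1)} \times
\begin{cases}
(L+\ell+1)(2\beta+L-\ell+2)/h_{\ell-1} & L-\ell \mbox{ even}, \\
(L-\ell+1)(2\beta+L+\ell+2)/h_\ell & L-\ell \mbox{ odd}.
\end{cases}
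\label{offdiag}
\end{equation}
The response function is therefore the continued fraction
\begin{equation}
\RR(w) = \cfrac{w}{w - \alpha_L - \cfrac{b_L}{w - \alpha_{L-1} - \cfrac{b_{L-1}}{\ddots - \cfrac{b_{\ell_0+1}}{w-\alpha_{\ell_0}}}}}.
\label{fraction}
\end{equation}

Every $b_\ell$ with $\ell>\ell_0$ is positive. An eigenvector is then determined by its first component, which cannot vanish. It follows that the $L+1-\ell_0$ eigenvalues are distinct and that each has a positive weight. This is the count announced in Sec.~\ref{sec:intro}. (When $m=0$ and $L$ is odd, one of the frequencies is zero.)

For $L=2$ we find $\kappa=-2/3$ when $m=2$. The frequencies for $m=0$ and $m=1$ are the zeros of
\begin{equation}
\DD_0(\kappa) := \kappa^2 - 4\gamma, \qquad
\DD_1(\kappa) := \bigl( \kappa + \tfrac13 \bigr) (\kappa + 2 - 5\gamma) - 3\gamma,
\label{Dpoly}
\end{equation}
with $\gamma = (\beta+1)/(3\beta+5)$. The corresponding response functions are
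\begin{equation}
\RR_0^\gamma(w) := \frac{w^2}{\DD_0(w)}, \qquad
\RR_1^\gamma(w) := \frac{w(w+2-5\gamma)}{\DD_1(w)}.
\label{twopole}
\end{equation}
For $\beta=0$ the zeros are $\pm 0.8944$, $0.1766$, and $-1.5099$, the slow-rotation limits of the frequencies tabulated in Ref.~\cite{PB}.

\section{Stars with an infinite number of driven frequencies}
\label{sec:infinite}

We turn to the converse. Let the density be arbitrary, set $m = L-1 \geq 1$, and suppose that the number of driven frequencies is finite. The vectors $K^k\bX_L$ then span a space $V$ of finite dimension, which $K$ preserves. We shall prove that the density is given by Eq.~(\ref{profile}).

The idea is to solve the driven problem at $w=-2$, the edge of the inertial band, where it reduces to quadratures. The solution operator maps $V$ to itself. Three applications of it will determine $J$.

\subsection{Inversion at the edge of the spectrum}

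We write $\eta := x+iy$, $q := z^2$, $u_\pm := u_x \pm i u_y$, and $\partial_\pm := \partial_x \pm i\partial_y$. Then $(\CC\bu)_\pm = \mp u_\pm$ and $(\CC\bu)_z=0$.

The matrix $\CC$ changes the degree of a vector spherical harmonic by at most one, and $\PP$ preserves the degree. Every $\bu \in V$ therefore has a terminating expansion in spherical harmonics. It also has the azimuthal number and the equatorial parity of $\bX_L$. Consequently,
\begin{equation}
u_+ = \eta^{m+1} A_+, \qquad u_- = \eta^{m-1} A_-, \qquad u_z = \eta^m z A_0,
\label{form}
\end{equation}
where each $A$ is a polynomial in $q$ whose coefficients are locally square-integrable functions of $s$. Derivatives in $s$ are taken at fixed $q$, in the sense of distributions. Since $H_L \propto \eta^m z$, we may normalize $\bX_L$ so that
\begin{equation}
(A_+, A_-, A_0) = \bigl( 1,\ (2m+1)q - s,\ -m \bigr).
\label{start}
\end{equation}

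The equation $\del\cdot(\rho\bu)=0$ becomes
\begin{equation}
\partial_s \Bigl\{ \rho \bigl[ (s-q)A_+ + A_- + 2qA_0 \bigr] \Bigr\} + \rho E = 0, \qquad
E := mA_+ + A_0 + 2q\, \partial_q A_0.
\end{equation}
It holds across the surface, beyond which $\rho$ vanishes. Integrating each coefficient of $q$ inward, we obtain
\begin{equation}
A_- = I[E] - (s-q)A_+ - 2qA_0.
\label{Aminus}
\end{equation}

Next we note that $1+K/2 = 1-\PP\CC$ is injective on $\AAA$. Indeed,
\begin{equation}
\bkt{\bu}{(1-\CC)\bu} = \int \rho\, \bigl( |u_+|^2 + |u_z|^2 \bigr)\, d{\cal V},
\end{equation}
so that a null vector has $u_+=u_z=0$. It then satisfies $\partial_+(\rho u_-)=0$, and the Fourier transform of this equation shows that $\rho u_-=0$. Because $V$ has finite dimension, $T := (1+K/2)^{-1}$ exists on $V$.

Let $\hat{\bu} = T\bu$. The field $(1-\CC)\hat{\bu} - \bu$ is a limit of gradients, and so it is a gradient inside the star. It has the form of Eq.~(\ref{form}), and its potential can be written as $\eta^m \Phi(s,q)$, with $\Phi$ polynomial in $q$. The three components of $(1-\CC)\hat{\bu} = \bu + \del(\eta^m\Phi)$ are
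\begin{subequations}
\label{step}
\begin{align}
m\Phi + (s-q)\, \partial_s\Phi &= -\tfrac12 A_-, \label{stepPhi} \\
\hat{A}_+ &= \tfrac12 A_+ + \partial_s\Phi, \\
\hat{A}_0 &= A_0 + 2(\partial_s + \partial_q)\Phi.
\end{align}
\end{subequations}
The remaining function $\hat{A}_-$ is given by Eq.~(\ref{Aminus}).

\subsection{A solvability condition}

Consider Eq.~(\ref{stepPhi}) with a general right-hand side $F = \sum_j F_j(s) q^j$. It has at most one solution that is polynomial in $q$. For if $F=0$, then $(s-q)^m\Phi$ is independent of $s$ and vanishes at $q=s$, so it is zero. When $F$ is a polynomial in both variables, the solution is
\begin{equation}
\Phi(s,q) = \int_0^1 \lambda^{m-1} F\bigl( \lambda s + (1-\lambda) q,\, q \bigr)\, d\lambda,
\label{Phisol}
\end{equation}
a polynomial of the same total degree.

For other choices of $F$ there is an obstruction. Suppose that $\Phi = \sum_{j=0}^N \Phi_j(s) q^j$, where $N$ can be taken as large as we wish. With $\theta_k := s\partial_s + k$, the equation reads
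\begin{equation}
\theta_m \Phi_j - \partial_s \Phi_{j-1} = F_j, \qquad 0 \leq j \leq N+1,
\end{equation}
with $\Phi_{-1} = \Phi_{N+1} = 0$. Define $\Theta_0 := 1$ and $\Theta_{j+1} := \Theta_j\, \theta_{m+N+1-j}$. Because $\partial_s \theta_k = \theta_{k+1}\partial_s$, we have
\begin{equation}
\Theta_j\, \partial_s^{N+1-j} F_j = \Theta_{j+1}\, \partial_s^{N+1-j} \Phi_j - \Theta_j\, \partial_s^{N+2-j} \Phi_{j-1}.
\end{equation}
The sum over $j$ telescopes, and we obtain the necessary condition
\begin{equation}
\sum_{j=0}^{N+1} \Theta_j\, \partial_s^{N+1-j} F_j = 0.
\label{condition}
\end{equation}
Any polynomial in $(s,q)$ of total degree at most $N$ drops out of this equation.

\subsection{Three inversions}

{\it First inversion.} We apply $T$ to Eq.~(\ref{start}). Equations (\ref{step}) give
\begin{equation}
\Phi = \frac{s-(2m+3)q}{2(m+1)}, \qquad
\hat{A}_+ = \frac{m+2}{2(m+1)}, \qquad \hat{A}_0 = -(m+2).
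\end{equation}
By Eq.~(\ref{Aminus}), the remaining component of $T\bX_L$ is
\begin{equation}
\hat{A}_- = -\frac{(m+2)^2}{2(m+1)}\, J(s) + \mbox{a linear function of $(s,q)$}.
\label{first}
\end{equation}

{\it Second inversion.} We apply $T$ again, with Eq.~(\ref{first}) as the source in Eq.~(\ref{stepPhi}). The condition of Eq.~(\ref{condition}) becomes $\partial_s^{N+1} J = 0$. Hence $J$ is a polynomial in $s$, of some degree $d$. Because $0 < J \leq R^2-s$, we have $d \geq 1$. Integrating $d(\rho J)/ds = -\rho$ gives
\begin{equation}
\rho \propto \frac{1}{J} \exp\biggl( -\int \frac{ds}{J} \biggr).
\label{rhoJ}
\end{equation}
If $d=1$, then $J = \tau(R^2-s)$ with $0<\tau\leq 1$, and Eq.~(\ref{rhoJ}) is Eq.~(\ref{profile}) with $\beta = 1/\tau - 1$. It remains to exclude $d \geq 2$, which we now assume.

By Eq.~(\ref{Phisol}), the potential $\Phi$ for the second inversion is a polynomial of total degree $d$. Its terms of highest degree are a nonzero multiple of
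\begin{equation}
\int_0^1 \lambda^{m-1} \bigl[ \lambda s + (1-\lambda)q \bigr]^d d\lambda
= \frac{s^d}{m+d} + \frac{d\, s^{d-1} q}{(m+d-1)(m+d)} + O(q^2).
\label{top}
\end{equation}
The components $A_+$ and $A_0$ of $T^2\bX_L$ are thus polynomials, and the associated function $E$ is
\begin{equation}
E = \mbox{constant} + (m+2)\, \partial_s\Phi + 2\, \partial_q\Phi + 4q\, \partial_q(\partial_s+\partial_q)\Phi
=: \sum_{j=0}^{d-1} E_j(s)\, q^j.
\end{equation}
The degree of $E_j$ is at most $d-1-j$. The degree of $E_0$ is exactly $d-1$, because the two terms displayed in Eq.~(\ref{top}) contribute with the same sign.

{\it Third inversion.} The component $A_-$ of $T^2\bX_L$ is $\sum_j I[E_j]\, q^j$ plus a polynomial. Since $T$ can be applied once more, Eq.~(\ref{condition}) requires that
\begin{equation}
\sum_{j=0}^{d-1} \Theta_j\, \partial_s^{N+1-j} I[E_j] = 0
\label{third}
\end{equation}
on $0<s<R^2$, for every sufficiently large $N$. We take $N \geq d$.

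By Eq.~(\ref{rhoJ}), $\rho$ and $I[E_j]$ are analytic in $s$. They can be continued along any path in the complex plane that avoids the zeros of $J$, and Eq.~(\ref{third}) persists along the path. We continue them to large $|s|$. Because $d \geq 2$, the integral of $1/J$ is analytic at infinity, and $\rho$ is a convergent Laurent series that begins with a nonzero multiple of $s^{-d}$.

Now $\rho I[E_j]$ is an antiderivative of $-\rho E_j$. For $j \geq 1$ we have $\rho E_j = O(s^{-2})$, so that $I[E_j]$ is a Laurent series with no logarithm. For $j=0$, on the other hand, $\rho E_0$ has a term in $s^{-1}$. If $E_* \neq 0$ is the leading coefficient of $E_0$, then
\begin{equation}
I[E_0] = -E_*\, s^d \ln s\, \bigl\{ 1 + O(s^{-1}) \bigr\} + \mbox{a Laurent series}.
\end{equation}

We extract the coefficient of $s^{d-N-1}$ in Eq.~(\ref{third}). The $j$th operator lowers powers of $s$ by $N+1-j$, so the only pure power in $I[E_j]$ that could contribute is $s^{d-j}$. But this is annihilated by $\partial_s^{N+1-j}$. The terms $s^k\ln s$ with $k<d$ contribute only to lower powers. What remains is
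\begin{equation}
-E_*\, \partial_s^{N+1} (s^d \ln s) = -E_*\, (-1)^{N-d}\, d!\, (N-d)!\, s^{d-N-1},
\end{equation}
which is not zero. This contradicts Eq.~(\ref{third}). Hence $d=1$, and the classification is proved.

No self-gravitating polytrope of index $n_p$ with $0<n_p<5$ belongs to the family. Its Lane-Emden function would have to be $(1-r^2/R^2)^{\beta/n_p}$, and its simple zero at the surface would require $\beta=n_p$. Its Laplacian would then be constant, contrary to the Lane-Emden equation.

\section{Accuracy of the four-mode approximation}
\label{sec:bounds}

We now set $L=2$ and keep the density arbitrary. For $m=2$, $\bX_2$ is an exact $r$-mode with $\kappa=-2/3$ \cite{FR,P1}. For $m=0$ and $m=1$ we restrict $K$ to a two-dimensional space and estimate the error. The estimate is of the kind familiar from Gauss quadrature \cite{GM}. What makes it useful here is that the space and the residual can be written explicitly in terms of $J$.

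\subsection{Two trial fields}

Let $\bn := \be$ when $m=0$, and $\bn := (1,i,0)$ when $m=1$. We normalize $\bX := \bX_2$ so that
\begin{equation}
\bX = -3iz\, \be\times\bx \quad (m=0), \qquad
\bX = (2z^2-s)\, \bn + \eta\, \bx - 2\eta z\, \be \quad (m=1),
\end{equation}
and we define
\begin{equation}
\bm{j} := (J-s)\, \bn + (\bn\cdot\bx)\, \bx, \qquad \bm{g} := \PP(s\bn).
\end{equation}
The relation $d(\rho J)/ds=-\rho$ implies that $\bm{j} \in \AAA$. Both $\bm{j}$ and $\bm{g}$ have harmonic degree one, and they are orthogonal to $\bX$.

Let $\equiv$ denote equality up to the gradient of a polynomial. We have $(\bn\cdot\bx)\bx \equiv -\frac12 s\bn$, so that
\begin{equation}
\bm{j} = \PP(J\bn) - \tfrac32\, \bm{g}.
\label{jg}
\end{equation}
For $m=0$ we find $\CC\bm{j} = -\frac13\bX$ and $\CC\bX = 3z^2\be - 3z\bx \equiv \frac32 s\be$. For $m=1$ we use $2\eta z\be \equiv -z^2\bn$ to obtain $\bX \equiv (3z^2-\frac32 s)\bn$, and
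\begin{subequations}
\begin{align}
\CC\bX &= z^2\bn - \eta\bx + \eta z\be \equiv \tfrac16\bX + \tfrac34 s\bn, \\
\CC\bm{j} &= (J-z^2)\bn - \eta\bx + \eta z\be \equiv \bigl( J - \tfrac14 s \bigr)\bn - \tfrac12\bX.
\end{align}
\end{subequations}
It follows that
\begin{subequations}
\label{action}
\begin{align}
m=0: && K\bX &= -3\bm{g}, & K\bm{j} &= \tfrac23\bX, \\
m=1: && K\bX &= -\tfrac13\bX - \tfrac32\bm{g}, & K\bm{j} &= \bX - 2\bm{j} - \tfrac52\bm{g}.
\end{align}
\end{subequations}

Let $M$ be the stellar mass, and let $\av{\cdots}$ denote an average weighted by mass. Integration by parts gives $\av{J} = \frac23\av{s}$ and $\av{sJ} = \frac25\av{s^2}$. After an angular integration we find
\begin{equation}
\bkt{\bm{j}}{\bm{j}} = |\bn|^2 M \Bigl( \av{J^2} + \tfrac{2}{15}\av{s^2} \Bigr), \qquad
\bkt{\bm{j}}{\bm{g}} = -\tfrac{4}{15} |\bn|^2 M \av{s^2}.
\end{equation}
Also, $\bkt{\bX}{\bX}$ equals $\frac65 M\av{s^2}$ for $m=0$, and $\frac45 M\av{s^2}$ for $m=1$.

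Let $\Pi$ be the orthogonal projection onto the span of $\bX$ and $\bm{j}$. Then $\Pi\bm{g} = -2\gamma\bm{j}$, where
\begin{equation}
\gamma := \frac{2\av{s^2}}{15\av{J^2} + 2\av{s^2}}.
\label{gammadef}
\end{equation}
By Eq.~(\ref{action}), the restriction $K_2 := \Pi K \Pi$ has the characteristic polynomial $\DD_m$ of Eq.~(\ref{Dpoly}) and the response function $\RR_m^\gamma$ of Eq.~(\ref{twopole}). These are now evaluated with the $\gamma$ of Eq.~(\ref{gammadef}), which defines an effective exponent through $\gamma = (\beta+1)/(3\beta+5)$.

\subsection{Error bounds}

The residual is $\bm{\varrho} := (K-K_2)\bX$. It equals $-3(\bm{g}+2\gamma\bm{j})$ for $m=0$, and $-\frac32(\bm{g}+2\gamma\bm{j})$ for $m=1$. With $\tau := 1/(2\gamma) - 3/2$, Eq.~(\ref{jg}) gives
\begin{equation}
\bm{g} + 2\gamma\bm{j} = 2\gamma\, \PP\bigl[ (J + \tau s - \av{J+\tau s})\, \bn \bigr],
\end{equation}
because a constant vector is a gradient. A projection cannot increase the norm, and therefore
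\begin{equation}
\frac{\bkt{\bm{\varrho}}{\bm{\varrho}}}{\bkt{\bX}{\bX}} \leq \Delta_m, \qquad
\Delta_0 := 30\, \gamma^2\delta^2, \qquad \Delta_1 := \tfrac{45}{2}\, \gamma^2\delta^2,
\label{Delta}
\end{equation}
where
\begin{equation}
\delta^2 := \frac{\av{(J+\tau s)^2} - \av{J+\tau s}^2}{\av{s^2}}
= \Bigl( \tau+\tfrac23 \Bigr) \biggl[ \tau + \tfrac25 - \Bigl( \tau+\tfrac23 \Bigr) \frac{\av{s}^2}{\av{s^2}} \biggr].
\label{delta}
\end{equation}
Only the three averages $\av{r^2}$, $\av{r^4}$, and $\av{J^2}$ enter.

The parameter $\delta$ vanishes precisely for the profiles of Eq.~(\ref{profile}). Indeed, $\delta=0$ forces $J$ to be linear. Conversely, if $J$ is linear, then Eq.~(\ref{jg}) makes $\bm{g}$ proportional to $\bm{j}$, and $\Pi\bm{g}=-2\gamma\bm{j}$ identifies the slope of $J$ as $-\tau$.

Equation (\ref{action}) shows that the trial space contains an exact solution of $(K-\kappa_*)\bm{y} = \bX$. It is
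\begin{equation}
\bm{y} = \tfrac32\bm{j}, \quad \kappa_*=0 \quad (m=0), \qquad
\bm{y} = \tfrac{3}{16}(5\bX - 3\bm{j}), \quad \kappa_*=-2 \quad (m=1).
\end{equation}
Thus $K\bm{y} = K_2\bm{y}$. Since $\DD_m(K_2)\bm{y}=0$, we have $\DD_m(K)\bm{y} = \bm{\varrho}$, and so
\begin{equation}
\DD_m(K)\bX = (K-\kappa_*)\bm{\varrho}.
\end{equation}
The spectral theorem now implies that for any Borel set ${\cal S}$ of frequencies that avoids the zeros of $\DD_m$,
\begin{equation}
W({\cal S}) \leq \Delta_m\, \sup_{\kappa\in{\cal S}} \biggl[ \frac{\kappa-\kappa_*}{\DD_m(\kappa)} \biggr]^2.
\label{bound1}
\end{equation}
This bounds the combined weight of all resonances that lie away from the two predicted frequencies.

We can also bound the response itself. For $w$ outside $[-2,2]$, possibly complex, let $\bu(w) := (w-K_2)^{-1}\bX$. Using $\DD_m(K_2)\bm{y}=0$, one verifies that $\DD_m(w)\, \bu = (w-\kappa_*)\bX - \DD_m(\kappa_*)\bm{y}$. Therefore
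\begin{equation}
(w-K)^{-1}\bX = \bu(w) + \frac{w-\kappa_*}{\DD_m(w)}\, (w-K)^{-1}\bm{\varrho}.
\end{equation}
We take the inner product with $\bX$, apply the same identity at $\bar{w}$, and use $\bkt{\bu(\bar w)}{\bm{\varrho}}=0$. The result is
\begin{equation}
\RR(w) - \RR_m^\gamma(w) = w \biggl[ \frac{w-\kappa_*}{\DD_m(w)} \biggr]^2
\frac{\bkt{\bm{\varrho}}{(w-K)^{-1}\bm{\varrho}}}{\bkt{\bX}{\bX}},
\end{equation}
from which
\begin{equation}
\bigl| \RR(w) - \RR_m^\gamma(w) \bigr| \leq
\frac{\Delta_m\, |w|\, |w-\kappa_*|^2}{|\DD_m(w)|^2\, \mbox{dist}(w,[-2,2])}.
\label{bound2}
\end{equation}
Both bounds are quadratic in $\delta$.

\subsection{Polytrope of index 1}

In units with $R=\pi$, the density is proportional to $\sin r/r$, and $J = 2r\cot(r/2)$. The required averages are
\begin{equation}
\av{s} = \pi^2-6, \qquad \av{s^2} = \pi^4 - 20\pi^2 + 120, \qquad
\av{J^2} = 16\pi^2\ln 2 - 4\pi^2 + 24 - 72\sum_{k=1}^\infty k^{-3}.
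\end{equation}
They give $\gamma = 0.26426$, an effective exponent $\beta = 1.550$, and $\delta^2 = 9.1\times 10^{-5}$. The zeros of $\DD_0$ are $\pm 1.028$, and those of $\DD_1$ are $0.401$ and $-1.413$.

The frequency in the nonrotating frame is $|\kappa+m|\Omega$. For a star spinning at 100~Hz, these modes and the $r$-mode resonate at 41, 103, 133, and 140~Hz. These are the values obtained numerically in Ref.~\cite{P1}.

Equation (\ref{Delta}) gives $\Delta_0 = 1.9\times10^{-4}$ and $\Delta_1 = 1.4\times10^{-4}$. By Eq.~(\ref{bound1}), the frequencies that differ by more than $0.2\,\Omega$ from the predicted ones carry less than $0.15\%$ of the total weight for $m=0$, and less than $0.7\%$ for $m=1$. So while this star responds at infinitely many frequencies, nearly all of the response is concentrated near those of the four modes.

\appendix

\section{Frequently occurring symbols}
\label{sec:symbols}

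\begin{center}
\begin{tabular}{ll}
\hline\hline
Symbol & Description \\
\hline
$L$, $m$ & Multipole order and azimuthal number of the tidal field \\
$\kappa$, $w$ & Mode and tidal frequencies in the corotating frame, in units of $\Omega$ \\
$H_L$, $\bX_L$ & Solid harmonic and axial field $i\bx\times\del H_L$ \\
$\CC$, $\PP$, $K$ & Matrix $i\be\times$, projection onto $\AAA$, and operator $-2\PP\CC$ \\
$Z$, $\Gamma$ & Surface functions of a Maclaurin mode, Eqs.~(\ref{Zdef}) and (\ref{Gamma}) \\
$\RR$, $W$ & Response function and spectral measure, Eq.~(\ref{response}) \\
$s$, $q$, $\eta$ & $r^2$, $z^2$, and $x+iy$ \\
$J$, $\gamma$, $\delta$ & Structure quantities, Eqs.~(\ref{Jdef}), (\ref{gammadef}), and (\ref{delta}) \\
\hline\hline
\end{tabular}
\end{center}

\section{Expansion in spheroidal harmonics}
\label{sec:expansion}

The functions $p_\ell(\zeta){\sf P}_\ell^m(\mu)e^{im\varphi}$ are harmonic polynomials of degree $\ell$ and parity $(-1)^\ell$. Those with $m \leq \ell \leq n$ span the harmonic polynomials of azimuthal number $m$ and degree at most $n$. An expansion of the form of Eq.~(\ref{expansion}) therefore exists.

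To find the coefficients, we divide by $(x+iy)^m$ and let $\mu\to1$. With $\hat{p}_\ell := (1+\zeta^2)^{-m/2}p_\ell$, this gives
\begin{equation}
\frac{(n+m)!}{(n-m)!}\, \zeta^{n-m} = \sum_\ell c_{n\ell}\, \frac{(\ell+m)!}{(\ell-m)!}\, \hat{p}_\ell(\zeta).
\end{equation}
We compare it with the classical formula
\begin{equation}
\frac{x^n}{n!} = \sum_{\ell = n, n-2, \ldots} \frac{2\ell+1}{(n-\ell)!!\,(n+\ell+1)!!}\, {\sf P}_\ell(x),
\end{equation}
differentiated $m$ times and evaluated at $x=i\zeta$. There we have
\begin{equation}
\frac{d^m{\sf P}_\ell}{dx^m} = i^{\ell-m}\, \frac{(2\ell-1)!!}{(\ell-m)!}\, \hat{p}_\ell(\zeta),
\end{equation}
and the comparison yields the $c_{n\ell}$ of Eq.~(\ref{expansion}).

\section{Matrix elements of the Coriolis operator}
\label{sec:matrix}

By the first result of Sec.~\ref{sec:finite}, $\AAA_d$ is isomorphic to the space of polynomial fields of degree at most $d$, taken modulo gradients. Retaining the terms of highest degree therefore identifies ${\cal E}_L$ with the homogeneous fields of degree $L$, modulo gradients.

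For a given $m$, this quotient has one class for each $\ell$ with $\ell_0 \leq \ell \leq L$. The class is axial when $L-\ell$ is even, and polar when it is odd:
\begin{equation}
\bu_{\rm ax} = f(s)\, \bx\times\del H_\ell, \qquad
\bu_{\rm pol} = f_1(s)\, \del H_\ell + f_2(s)\, H_\ell\, \bx,
\end{equation}
with monomial radial functions. The corresponding members of ${\cal E}_L$ have distinct harmonic degrees, and so they are orthogonal.

A class is identified by the scalars $S_1[\bu] := \bx\cdot\del\times\bu$ and $S_2[\bu] := \bx\cdot\del\times\del\times\bu$, which vanish on gradients. With a prime denoting $d/ds$, we define
\begin{equation}
f_r := \ell f_1 + s f_2, \qquad f_c := f_2 - 2f_1', \qquad f_d := 2f_r' + (\ell+1) f_2.
\end{equation}
A polar field then has $\bx\cdot\bu = f_r H_\ell$, $\del\times\bu = -f_c\, \bx\times\del H_\ell$, and $\del\cdot\bu = f_d H_\ell$. We find
\begin{equation}
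S_1[\bu_{\rm ax}] = -\ell(\ell+1) f H_\ell, \qquad
S_2[\bu_{\rm pol}] = \ell(\ell+1) f_c H_\ell, \qquad
S_2[\bu_{\rm ax}] = S_1[\bu_{\rm pol}] = 0.
\label{classes}
\end{equation}

From $\del\times\CC\bu = i(\be\,\del\cdot\bu - \partial_z\bu)$ we obtain
\begin{subequations}
\begin{align}
S_1[\CC\bu] &= i \bigl\{ z\,\del\cdot\bu - \partial_z(\bx\cdot\bu) + u_z \bigr\}, \\
S_2[\CC\bu] &= i \bigl\{ im\,\del\cdot\bu - \partial_z S_1[\bu] + (\del\times\bu)_z \bigr\}.
\end{align}
\end{subequations}
With the help of Eq.~(\ref{recur}), these become
\begin{subequations}
\label{elements}
\begin{align}
S_1[\CC\bu_{\rm ax}] &= -m f H_\ell, \\
S_2[\CC\bu_{\rm ax}] &= \frac{2i\ell(\ell+2)(\ell+1-m)}{2\ell+1}\, f' H_{\ell+1}
+ i(\ell^2-1)(\ell+m) \Bigl( f + \frac{2sf'}{2\ell+1} \Bigr) H_{\ell-1}, \\
S_1[\CC\bu_{\rm pol}] &= \frac{i(\ell+2)(\ell+1-m)}{2\ell+1}\, f_2 H_{\ell+1}
- i(\ell-1)(\ell+m) \Bigl( f_1 + \frac{sf_2}{2\ell+1} \Bigr) H_{\ell-1}, \\
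S_2[\CC\bu_{\rm pol}] &= m (f_c - f_d) H_\ell.
\end{align}
\end{subequations}
This shows that $K$ is tridiagonal.

It remains to specify the leading terms of the basis fields. For an axial field we take $f = s^{(L-\ell)/2}$. For a polar field, the vanishing of the braces in Eq.~(\ref{parts}) requires $sf_d + 2\beta f_r=0$ at highest degree; this also holds when $\beta=0$. With $k := (L-\ell-1)/2$ and $f_2 = s^k$, we find
\begin{equation}
f_r = -\frac{(\ell+1)\, s^{k+1}}{2(\beta+k+1)}, \qquad
f_d = \frac{(\ell+1)\beta\, s^k}{\beta+k+1}, \qquad
f_c = \frac{h_\ell\, s^k}{2\ell(\beta+k+1)},
\end{equation}
and
\begin{equation}
f_1 + \frac{sf_2}{2\ell+1} = -\frac{(\ell+1)(2\beta+L+\ell+2)}{2\ell(2\ell+1)(\beta+k+1)}\, s^{k+1}.
\end{equation}
We insert these in Eq.~(\ref{elements}), read off the components with Eq.~(\ref{classes}), and multiply by $-2$. The diagonal elements are those of Eq.~(\ref{diag}), and the products of opposite off-diagonal elements are those of Eq.~(\ref{offdiag}).

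\end{document}
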